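\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title[Spheres with parallel mean curvature vector]
{Spheres with parallel mean curvature vector in $\C P^n\times\R^k$ and $\C H^n\times\R^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Hopf's problem for $2$-spheres with nonzero parallel mean curvature vector in $\C P^n\times\R^k$ and $\C H^n\times\R^k$, for all $n$ and $k$ and with no hypothesis on the K\"ahler angle. Such a sphere either is pseudo-umbilical, and is then built from minimal $2$-spheres of round spheres, or is a rotational surface in a totally geodesic $M_0\times\R$, where $M_0$ has constant curvature and dimension $2$ or $3$. In particular, $\C P^2\times\R$ contains exactly two such spheres for each value of the mean curvature.
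\end{abstract}

\maketitle

\section{Introduction}

The study of spheres by means of holomorphic differentials began with H.~Hopf's theorem that an immersed sphere of constant mean curvature in $\R^3$ is round (see \cite{HH}). S.-S.~Chern carried it to the other $3$-dimensional space forms, and U.~Abresch and H.~Rosenberg proved that such spheres are rotational in $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$ (see \cite{C,AR}). In higher codimension one asks the same question for surfaces with parallel mean curvature vector (pmc surfaces). For real space forms it is answered by the work of S.-T.~Yau \cite{Y}, and for their products with a line by H.~Alencar, M.~do~Carmo and R.~Tribuzy \cite{AdCT}. The spaces $\mathbb S^2\times\mathbb S^2$, $\mathbb H^2\times\mathbb H^2$ and $\mathbb S^2\times\mathbb H^2$ are treated in \cite{TU,SV}, and \cite{MTV} is a survey.

Less is known when a non-flat complex space form $M^n(\rho)$ is involved. S.~Hirakawa \cite{H} showed that $M^2(\rho)$ contains no non-minimal pmc sphere. D.~Fetcu \cite{F} found a holomorphic quadratic differential on the pmc surfaces of $M^n(\rho)$, and excluded the non-pseudo-umbilical spheres \emph{of constant K\"ahler angle}. D.~Fetcu and H.~Rosenberg \cite{FR} extended the differential to $M^n(\rho)\times\R$, showed that non-pseudo-umbilical pmc surfaces lie in a totally geodesic submanifold of dimension at most $11$, and described the spheres \emph{that are anti-invariant}. This last hypothesis is a real restriction, since it fails for the rotational spheres of $M^1(\rho)\times\R$.

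Our purpose is to treat all pmc spheres of $M^n(\rho)\times\R^k$, for every $n$ and $k$. The main result is Theorem \ref{main}. It says that a non-minimal pmc sphere which is not pseudo-umbilical is rotational and lies in a totally geodesic $M_0\times\R$, where $M_0$ is a complex line or a totally real space form of dimension $2$ or $3$. It also gives all the pseudo-umbilical ones in terms of minimal spheres of round spheres. The case $k=1$ settles the problem studied in \cite{FR}, and the case $k=0$ the one studied in \cite{F}. As in \cite{AdCT}, the Ricci equation is used together with the holomorphic differential. The difficulty is that, for $k\geq1$, the shape operator $A_H$ can have umbilics of positive index and curves of umbilics, so an index count gives no contradiction. We show instead that a single umbilic of positive index forces the whole surface to be rotational.

Section 2 contains the quadratic form and the structure equations. In Section 3 we determine the possible umbilics and find one of positive index. Section 4, the core of the paper, proves the rigidity at such a point. The pseudo-umbilical spheres are described in Section 5, and the results are collected in Section 6.

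\section{A quadratic form}

Let $M=M^n(\rho)$ be $\C P^n$ or $\C H^n$, with holomorphic sectional curvature $\rho=4c\neq0$, and let $N=M\times\R^k$. A \emph{real form} of $M$ is a complete totally geodesic totally real submanifold, of any dimension. It has constant curvature $c$. We write $U_M$ for the $M$-component of a vector, extend $J$ by zero on $\R^k$, and extend all products complex bilinearly. The curvature tensor of $N$ is parallel and is given by
\begin{align*}
R(U,V)W=c\{&\la V_M,W\ra U_M-\la U_M,W\ra V_M+\la JV,W\ra JU\\
&-\la JU,W\ra JV+2\la JV,U\ra JW\}.
\end{align*}

Let $x=(f,F):\Sigma\to N$ be an immersed oriented surface with second fundamental form $\sigma$, Gaussian curvature $K$ and parallel mean curvature vector $H\neq0$. After scaling the metric of $N$ we assume $|H|=1$. For a positive orthonormal frame put $E=(e_1-ie_2)/\sqrt2$. A quantity has \emph{weight} $m$ if it is multiplied by $e^{im\theta}$ when $E$ is multiplied by $e^{i\theta}$, that is, if it is a section of the $m$-th power of the canonical bundle. We denote by $\pa,\pb$ the covariant derivatives of such sections along $E,\bar E$. In weight $m$ we have $\pb\pa-\pa\pb=mK$, to which $R(\bar E,E)$ is added for quantities with values in $TN$. Set
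\begin{gather*}
S=\sigma(E,E),\qquad q=\la S,H\ra,\qquad g=\pb q,\qquad y=H_M,\\
p=\la JE,H\ra,\qquad j=\la JE,\bar E\ra=-\bar j.
\end{gather*}
Let $a,s,\nu$ be the $\R^k$-components of $E,S,H$, and let $\pi=a\cdot\nu=-\la E,y\ra$. The zeros of $q$ are the points where $A_H$ is the identity, and we call them \emph{umbilics}. The surface is \emph{pseudo-umbilical} if $q\equiv0$.

The Gauss and Weingarten formulas read
\begin{equation}\label{gw}
\pa E=S,\qquad \pb E=H,\qquad \pa H=-E-q\bar E.
\end{equation}
Commuting derivatives of $E$ and of $H$ gives the Codazzi and Ricci equations
\begin{align}
\pb S&=(K-1)E-q\bar E+R(\bar E,E)E,\label{cod}\\
\bar qS-q\bar S&=R(\bar E,E)H+g\bar E-\bar gE.\label{ric}
\end{align}
Here
\begin{equation}\label{RH}
R(\bar E,E)H=c\{\bar\pi E_M-\pi\bar E_M+pJ\bar E-\bar pJE+2jJH\}.
\end{equation}
The $\R^k$-component of \eqref{ric} is $\bar qs-q\bar s=g\bar a-\bar ga$. In other words,
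\begin{equation}\label{flat}
\pb(q\bar a)\ \text{ is a real vector.}
\end{equation}

From \eqref{cod} we get $g=\la R(\bar E,E)E,H\ra$, while \eqref{gw} and $\nabla R=0$ give $\pb\la R(E,H)H,E\ra=-2g$. Thus we have

\begin{proposition}
The quadratic differential $Q=2q+\la R(E,H)H,E\ra$ is holomorphic.
\end{proposition}

For $k=0$ and $k=1$ this is the differential of \cite{F} and \cite{FR}. Related differentials appear in \cite{LV} for products of real space forms, and in \cite{RR} for Gauss maps in symmetric spaces.

\emph{From now on $\Sigma$ is a sphere.} Then $Q=0$, that is,
\begin{equation}\label{q}
q=-\tfrac12\la R(E,y)y,E\ra=\tfrac c2\{|y|^2\,a\cdot a+\pi^2-3p^2\}.
\end{equation}
In a conformal coordinate $z$, equations \eqref{gw} and \eqref{q} express the $\bar z$-derivatives of $x$, $x_z$ and $H$ as analytic functions of these unknowns and their conjugates. This is an elliptic system, so $x$ is real analytic (see \cite{Mo}). When $k=1$ we have
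\begin{equation}\label{k1}
q=\tfrac c2(a^2-3p^2),\qquad g=c(a\nu+3jp),\qquad \bar qs-q\bar s=3cj(p\bar a+\bar pa).
\end{equation}

Near a point $x_0\in\Sigma$ we use a coordinate $z$ centered at $x_0$, and take $E=\lambda^{-1}\pa_z$, where $\lambda^2=\la\pa_z,\pa_{\bar z}\ra$. We choose $z$ so that the Taylor series of $\lambda$ satisfies $\lambda(z,0)\equiv1$. This is achieved by first scaling $z$ so that $\lambda(x_0)=1$ and then replacing it by $\int\lambda^2(z,0)\,dz$. The symbol $O_m$ stands for $O(|z|^m)$.

\begin{lemma}\label{contact}
Let $x_0$ be an umbilic, and let $N_0\subset N$ be a complete totally geodesic submanifold to which $E$ and $H$ are tangent at $x_0$. Take Fermi coordinates around $N_0$, using a normal frame that is radially parallel from $x(x_0)$. Let $\psi$ be the normal coordinate of $x$, and let $\perp$ denote normal components. If $x(\Sigma)\not\subset N_0$, then there are $l\geq2$ and a complex normal vector $\vv\neq0$ such that
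\begin{gather*}
\psi=\vv z^l+\bar\vv\bar z^l+O_{l+1},\qquad H^\perp=-\psi+O_{l+1},\\
E^\perp=\psi_z+O_l,\qquad S^\perp=\psi_{zz}+O_{l-1}.
\end{gather*}
\end{lemma}

\begin{proof}
By analyticity $\psi$ vanishes to a finite order $l\geq2$. The Christoffel symbols with a normal upper index vanish at $x(x_0)$, and they vanish along $N_0$ if both lower indices are tangential. Hence \eqref{gw} gives $(H^\perp)_z=-\psi_z+O_l+O(|H^\perp|)$. As $H^\perp$ is real and vanishes at $x_0$, we obtain $H^\perp=-\psi+O_{l+1}$. Then $\psi_{z\bar z}=\lambda^2H^\perp+O_l=O_l$, so the leading term of $\psi$ is harmonic. The other two formulas follow from the same remark on the Christoffel symbols.
\end{proof}

\section{The umbilics of a $2$-sphere}

In Sections 3 and 4 we assume $q\not\equiv0$.

\begin{lemma}\label{alg}
At an umbilic where $dF$ is not injective, either $y=0$ or $a=p=j=0$.
\end{lemma}

\begin{proof}
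By \eqref{ric}, the vector $R(e_1,e_2)H$ is tangent to $\Sigma$. It is also tangent to $M$, so it lies in $\ker dF$. We may therefore choose the frame so that $dF(e_2)=0$ and this vector is a multiple of $e_2$. Put $X=df(e_1)$ and $b=\la Je_2,y\ra$. Both $X$ and $y$ are orthogonal to $e_2$, and
$$
R(e_1,e_2)H=c\{-\la X,y\ra e_2+bJX-\la JX,y\ra Je_2+2\la Je_2,X\ra Jy\}.
$$
The product with $Je_2$ gives $\la JX,y\ra=0$. Since $q=0$, the real part of \eqref{q} now says that
$$
|X|^2|y|^2-\la X,y\ra^2=|y|^2+3b^2.
$$
If $y\neq0$, then $|X|\leq1$ forces $|X|=1$, $\la X,y\ra=0$ and $b=0$. So $a=p=0$. Finally $\la Je_2,X\ra Jy$ is both parallel and orthogonal to $e_2$, whence $j=0$.
\end{proof}

Let $x_0$ be an umbilic, and write $q=q_d+O_{d+1}$, with $q_d\neq0$ homogeneous of degree $d$. We call $x_0$ a \emph{pole} if $a=s=0$ and $\nu\neq0$ at $x_0$, and $q_d=q_0\bar z^2$ for a real constant $q_0$. We examine the three cases left by Lemma \ref{alg}.

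\medskip\noindent\textbf{Case 1: $dF$ is injective at $x_0$.} Then $a$ and $\bar a$ are linearly independent, and \eqref{flat} gives $|g|\leq C|q|$. Hence $q_d$ is a multiple of $z^d$.

\medskip\noindent\textbf{Case 2: $dF$ is not injective and $y=0$ at $x_0$.} Now $|\nu(x_0)|=1$ and $y=-zE_M-\bar z\bar E_M+O_2$. By \eqref{q},
$$
q=q_0\bar z^2+O_3,\qquad 2q_0=\la R(e_1,e_2)e_2,e_1\ra .
$$
Suppose that $df$ is injective at $x_0$, so that $q_0\neq0$. The terms of order one in \eqref{flat} give $a(x_0)=0$. Thus $a=\nu\bar z+sz+O_2$, with coefficients taken at $x_0$. The terms of order two say that $2\nu z\bar z+3\bar s\bar z^2$ is real, so $s(x_0)=0$ and $x_0$ is a pole.

The remaining possibility is that $df(e_1)=dF(e_2)=0$ for some frame at $x_0$, and we show that it does not occur. Let $\Gamma$ be the geodesic of $M$ tangent to $e_2$, with arc length $t$. The submanifold $N_0=\Gamma\times\R^k$ is flat, so it does not contain $x(\Sigma)$, by \eqref{q}. Apply Lemma \ref{contact}, and put
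$$
\psi_l=\vv z^l+\bar\vv\bar z^l,\qquad w=\psi_l-(z-\bar z)\pa_z\psi_l,\qquad u=\pa_z\psi_l+\pa_{\bar z}\psi_l.
$$
Since $t=(z-\bar z)/(i\sqrt2)+O_2$, we have $E_M\wedge y=\frac{i}{\sqrt2}\,\pa_t\wedge w+O_{l+1}$. Therefore $q=\frac14B(w,w)+O_{2l+1}$, where $B(U,V)=\la R(U,e_2)e_2,V\ra$ is definite on $e_2^\perp\subset TM$. The vector $u$ is real, and
$$
w_{\bar z}=u,\qquad w-\bar w=-(z-\bar z)u.
$$
As $a(x_0)$ is real and nonzero, \eqref{flat} shows that $B(w,u)$ is real. Hence $B(u,u)\equiv0$, which contradicts $\vv\neq0$.

\medskip\noindent\textbf{Case 3: $y\neq0$ and $a=p=j=0$ at $x_0$.} Here $\pi$ and $g$ vanish at $x_0$. The products of \eqref{ric} with $JE$ and $JH$ give, by \eqref{RH},
$$
cp+o(|p|+|j|)=O(|q|),\qquad 2c|y|^2j+o(|p|+|j|)=O(|q|).
$$
Consequently, near $x_0$,
\begin{equation}\label{est}
|p|+|j|\leq C|q|,\qquad q=\tfrac c2\{|y|^2a\cdot a+\pi^2\}+O(|q|^2).
\end{equation}
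In particular $F$ is not constant.

Assume first that $\nu(x_0)=0$. Lemma \ref{contact}, applied to $M\times\{F(x_0)\}$, gives $a=l\vv z^{l-1}+O_l$. By \eqref{flat}, the vector $\pa_{\bar z}(q_d\bar z^{l-1})\bar\vv$ is real. Its scalar factor is not identically zero, so $\vv$ and $\bar\vv$ are linearly dependent and $\vv\cdot\vv\neq0$. Then \eqref{est} shows that $q_d$ is a multiple of $z^{2l-2}$.

Assume now that $\nu(x_0)\neq0$. Then $a=\nu\bar z+sz+O_2$, and
\begin{gather*}
q_d=\tfrac c2(A_0\bar z^2+2A_1z\bar z+A_2z^2),\\
A_0=|\nu|^2,\qquad A_1=\nu\cdot s,\qquad A_2=|y|^2s\cdot s+A_1^2.
\end{gather*}
The terms of order two in \eqref{flat} say that
$$
A_1\bar s\ \text{ is real},\qquad 3A_0s=2A_1\nu+A_2\bar s.
$$
If $s=0$, then $x_0$ is a pole. If $s\neq0$ and $A_1=0$, then $|A_2|=3A_0$, so $x_0$ is an isolated zero of $q$ with winding number $2$. If $A_1\neq0$, we rotate $z$ to make $A_1>0$. Then $s$ is real, so $s=r\nu$ with $r>0$, and $(3-r^2)r=2r$. Thus $s=\nu$ and $q_d$ is a multiple of $(z+\bar z)^2$. We call such an umbilic \emph{parabolic}.

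\begin{lemma}\label{line}
If there is a pole or a parabolic umbilic, then $F$ takes its values in a line.
\end{lemma}

\begin{proof}
Otherwise we apply Lemma \ref{contact} to $M\times(F(x_0)+\R\nu(x_0))$. By \eqref{flat}, the vector $\pa_{\bar z}(\bar z^{l+1})\bar\vv$, respectively $\pa_{\bar z}((z+\bar z)^2\bar z^{l-1})\bar\vv$, is real. Its coefficient of $\bar z^l$ is $(l+1)\bar\vv$, and its coefficient of $z^l$ is $0$ or $\bar\vv$. These cannot be conjugate, since $\vv\neq0$.
\end{proof}

Near a parabolic umbilic we may thus use \eqref{k1}. Together with \eqref{est} and $s\neq0$, it gives $|q/\bar q-s/\bar s|\leq C|q|$. So $q/\bar q$ extends continuously to a neighborhood of that point.

All the other umbilics are isolated, and the winding number of $q/\bar q$ around them is positive unless they are poles. Now $q/\bar q$ is a unit section of the fourth power of the canonical bundle, whose degree is $-8$. We conclude:

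\begin{proposition}\label{pole}
If a non-minimal pmc sphere in $N$ is not pseudo-umbilical, then it has a pole and lies in $M\times\R$, where $\R$ is a line of $\R^k$.
\end{proposition}

\section{Reduction of the codimension}

We may now take $k=1$. Fix a pole $x_0$, and put $\nu_0=\nu(x_0)$ and $\mu=\nu_0^2\in(0,1]$. The tangent plane at $x_0$ is tangent to $M$. If $\mu<1$ we are in Case 3, so $j(x_0)=0$.

\begin{lemma}\label{cx}
If $j(x_0)\neq0$, then $x(\Sigma)\subset M_0\times\R$ for a complex line $M_0\subset M$.
\end{lemma}

\begin{proof}
We have $y=-zE-\bar z\bar E+O_2$ and $\bar g=2q_0z+O_2$. The coefficient of $z$ in \eqref{ric} gives
$$
-2q_0E=R(\bar E,E)E=c(-E+3jJE)\quad\text{at }x_0.
$$
So the tangent plane is complex, $j(x_0)=\pm i$ and $q_0=2c$. Let $M_0$ be the complex line tangent to it, and suppose that Lemma \ref{contact} produces $l$ and $\vv$ for $M_0\times\R$. We take the coefficient of $z^l$ in the normal part of \eqref{ric}. Using \eqref{RH}, $\bar\pi=z+O_2$ and $\bar p=jz+O_2$, we find
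$$
2cl(l-1)\vv=c\{l\vv-ljJ\vv-2jJ\vv\}-4cl\vv.
$$
That is, $l(2l+1)\vv=-(l+2)jJ\vv$. Since $(jJ)^2$ is the identity and $l\geq2$, this is impossible.
\end{proof}

For the totally real case we introduce
$$
\beta=\la S,JE\ra,\qquad \gamma=\la S,J\bar E\ra,\qquad \delta=\la S,JH\ra.
$$
Equations \eqref{gw} and \eqref{cod} give
\begin{equation}\label{der}
\begin{gathered}
\pa a=s,\quad \pb a=\nu,\quad \pa\nu=-a-q\bar a,\quad \pb s=(K-1)a-q\bar a,\\
\pa p=-\delta-qj,\quad \pb p=-j,\quad \pa\bar p=j,\quad \pa j=p-\gamma,\\
\pb\beta=\delta-qj-4ca^2j,\quad \pb\gamma=\{4c(1-a\bar a)-K+1\}j+\la S,J\bar S\ra.
\end{gathered}
\end{equation}
By \eqref{RH} and \eqref{k1}, the $M$-component of \eqref{ric} is
\begin{equation}\label{ricM}
\bar qS_M-q\bar S_M=c\{pJ\bar E-\bar pJE+2jJH+3j(p\bar E_M+\bar pE_M)\}.
\end{equation}
Its products with $JE$, $J\bar E$, $JH$ and $J\bar S$ are
\begin{align}
\bar q\beta-q\bar\gamma&=c\{p(1-a\bar a+3j^2)+\bar pa^2-2ja\nu\},\label{Rb}\\
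\bar q\gamma-q\bar\beta&=-c\{\bar p(1-a\bar a+3j^2)+p\bar a^2+2j\bar a\nu\},\label{Rg}\\
\bar q\delta-q\bar\delta&=c\{\nu(\bar pa-p\bar a)+2j(1-\nu^2-3p\bar p)\},\label{Rd}\\
\bar q\la S,J\bar S\ra&=c\{(\bar pa-p\bar a)\bar s+2j(\bar q-\nu\bar s)-3j(p\bar\beta+\bar p\bar\gamma)\}.\label{RS}
\end{align}

\begin{lemma}\label{re}
If $j(x_0)=0$, then $x(\Sigma)\subset M_0\times\R$, where $M_0$ is the real form whose tangent space at $f(x_0)$ is spanned by $e_1$, $e_2$ and $y$.
\end{lemma}

\begin{proof}
We have $j=O_1$ and $p=O_2$. This follows from \eqref{est} if $\mu<1$, and from $p=-j\bar z+O_2$ if $\mu=1$. In particular $M_0$ exists, and $q_0=c\mu/2$ by \eqref{k1}. Suppose that $x(\Sigma)\not\subset M_0\times\R$, and let $l$ and $\vv$ be as in Lemma \ref{contact}.

\smallskip\noindent\emph{Step 1: the leading term.} The normal bundle of $M_0$ in $M$ is the sum of two parallel subbundles, $JTM_0$ and its orthogonal complement. The component of the right side of \eqref{ricM} in the complement is $O_{l+1}$. The coefficient of $z^l$ on the left side is $q_0l(l-1)\vv$. Hence $\vv\in JTM_0\otimes\C$.

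It follows that $\beta,\gamma,\delta$ are constant multiples of $z^{l-2}$, up to $O_{l-1}$, and that the three constants are not all zero. Also $p,j=O_{l-1}$, because $M_0$ is totally real. Then \eqref{Rb} gives $p=O_l$, and \eqref{der} gives $\delta=O_{l-1}$.

\smallskip\noindent\emph{Step 2: restriction to $\bar z=0$.} For an analytic quantity $\varphi$, let $[\varphi]$ be the power series in $z$ obtained by putting $\bar z=0$ in its Taylor series. Note that $[\bar\varphi]$ is not the conjugate of $[\varphi]$. By our choice of coordinate, $[\pa\varphi]=[\varphi]'$ in every weight. We write $[\varphi]\simeq Cz^m$ for $[\varphi]=Cz^m+O(z^{m+1})$, allowing $C=0$.

Put $\kappa=K(x_0)-1$. From \eqref{k1} and \eqref{der} we get $[a]=O(z^2)$, $[q]=O(z^4)$ and
\begin{equation}\label{ser1}
[\bar a]\simeq\nu_0z,\quad [\pb\nu]\simeq-\nu_0z,\quad [\bar q]\simeq\tfrac{c\mu}2z^2,\quad [\bar s]\simeq\tfrac{\kappa\nu_0}2z^2.
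\end{equation}
We claim that $[j]=O(z^{l+1})$. If $\mu<1$, this is immediate from \eqref{Rd}. If $\mu=1$, suppose that $[j]\simeq j_0z^m$, with $j_0\neq0$ and $m\leq l$. Then $[\gamma]\simeq-mj_0z^{m-1}$ and $[\bar p]\simeq j_0z^{m+1}/(m+1)$. The coefficient of $z^{m+1}$ in \eqref{Rg} gives $\frac m2=\frac1{m+1}+2$. This equation, $m^2-3m-6=0$, has no integer root, and the claim follows.

Thus $[\gamma]=O(z^l)$, and the nonzero constant of Step 1 belongs to $\beta$. By \eqref{Rb} and \eqref{der}, there are $p_0\neq0$ and $\tau\in\C$ such that
\begin{equation}\label{ser2}
\begin{gathered}
{}[p]\simeq p_0z^l,\qquad [\beta]\simeq\tfrac{2p_0}{\mu}z^{l-2},\qquad [j]\simeq\tau p_0z^{l+1},\qquad [\bar p]\simeq\tfrac{\tau p_0}{l+2}z^{l+2},\\
[\gamma]\simeq(1-(l+1)\tau)p_0z^l,\qquad [\delta]\simeq-lp_0z^{l-1},\qquad [\pb\beta]\simeq-lp_0z^{l-1}.
\end{gathered}
\end{equation}
The last equation of \eqref{k1} reads
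$$
[\bar q][a]'=\tfrac c2[(a^2-3p^2)\bar s]+3c[j(p\bar a+\bar pa)].
$$
Comparing orders shows that $[a]=O(z^{2l+1})$. We then obtain
\begin{equation}\label{ser3}
\begin{gathered}
{}[\nu a]\simeq\tfrac{3(4\tau-\kappa)}{2(2l+1)}p_0^2z^{2l+1},\qquad [g]=O(z^{2l+1}),\\
[q]\simeq-\tfrac{3c}2p_0^2z^{2l},\qquad [\pb\bar q]=c[\bar a\bar s-3\bar p\,\pb\bar p]\simeq\tfrac{c\kappa\mu}2z^3.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: the constants.} The coefficient of $z^{l+1}$ in \eqref{Rd} gives
\begin{equation}\label{c1}
4(1-\mu)\tau=(2-l)\mu.
\end{equation}
So, if $l\geq3$, then $\mu<1$ and $\tau<0$. If $l=2$, then $\bar\beta(x_0)=2\bar p_0/\mu$, and the coefficient of $z^4$ in \eqref{Rg} gives
$$
\tfrac\mu2(1-3\tau)+\tfrac3\mu|p_0|^2+\tfrac\tau4+\mu+2\mu\tau=0.
$$
Hence $\tau\neq0$. By \eqref{c1} we get $\mu=1$, and then $\tau=-2-4|p_0|^2$. In all cases $\tau$ is real and negative.

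Next we apply $\pb$ to \eqref{Rb} and take the coefficient of $z^{l+1}$. The result is
$$
\kappa-\tfrac{l\mu}2=-\tau-\mu-2\mu\tau,
$$
which by \eqref{c1} means that $\kappa=-3\tau$.

Put $b=|p_0|^2$ if $l=2$, and $b=0$ if $l\geq3$. At $x_0$ the vector $S$ is orthogonal to $E$, $\bar E$, $H$ and the factor $\R$, hence to $M_0\times\R$. So it is zero if $l\geq3$, and it equals $2p_0J\bar E$ if $l=2$. The Gauss equation $K=1+c-|S|^2$ at $x_0$ now gives
\begin{equation}\label{c2}
\kappa=-3\tau,\qquad c=4b-3\tau,\qquad \tau<0.
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.} By \eqref{ser1} and \eqref{c2} we have $[\bar q-\nu\bar s]\simeq2bz^2$. Then \eqref{RS} gives $[\la S,J\bar S\ra]\simeq-(\kappa+4\tau b)p_0z^{l+1}$, and \eqref{der} gives
$$
[\pb\gamma]\simeq3\tau(c+1)p_0z^{l+1}.
$$
Both $\pb j$ and $\pb\bar p$ vanish at $x_0$, as their conjugates do. They satisfy $\pa\pb j=-j-\pb\gamma$ and $\pa\pb\bar p=\pb j+K\bar p$. Therefore $[\pb j]\simeq\xi_1p_0z^{l+2}$ and $[\pb\bar p]\simeq\xi_2p_0z^{l+3}$, where
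$$
\xi_1=\frac{-\tau(4+3c)}{l+2}>\frac{9\tau^2}{l+2},\qquad \xi_2=\frac{-3\tau(1+c+\tau)}{(l+2)(l+3)}>0.
$$
Applying $\pb$ to \eqref{Rg}, we get $T_1+T_2+T_3=0$, with
\begin{gather*}
T_1=\gamma\,\pb\bar q+\bar q\,\pb\gamma,\qquad T_2=-g\bar\beta-q\,\pb\bar\beta,\\
T_3=c\,\pb\{\bar p(1-a\bar a+3j^2)+p\bar a^2+2j\bar a\nu\}.
\end{gather*}
The series found above show that $[T_i]\simeq cp_0t_iz^{l+3}$ for $i=1,3$, where
$$
t_1=\tfrac32\mu(l-2)\tau^2+6\tau b,\qquad
t_3=\xi_2+\mu\Big(2\xi_1-3\tau^2-6\tau-\frac{\tau}{l+2}\Big).
$$
Hence also $[T_2]\simeq cp_0t_2z^{l+3}$, and $t_1+t_2+t_3=0$.

If $l\geq4$, then $t_2=0$ by \eqref{ser3}. If $l=3$, then $\pb\bar\beta(x_0)=2\bar p_0/\mu$, so $t_2=3|p_0|^2/\mu$. If $l=2$, then $[T_2]=O(z^5)$ forces $\pb\bar\beta(x_0)=0$. At $x_0$ we have
$$
\pa\pb\bar\beta=\overline{\pa\pb\beta}+3K\bar\beta=(-2+6K)\bar p_0=(4-18\tau)\bar p_0.
$$
Moreover $[g]\simeq\frac{51}{10}c\tau p_0^2z^5$, by \eqref{k1}, \eqref{ser3} and \eqref{c2}. So in this case
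$$
t_2=(6-27\tau)b-\tfrac{51}5\tau b.
$$
In all three cases $t_2+6\tau b\geq0$. Therefore
$$
t_1+t_2+t_3>\mu\tau^2\Big(\frac32(l-2)-3+\frac{18}{l+2}\Big)>0
$$
for every $l\geq2$. This is a contradiction.
\end{proof}

It remains to prove the rotational symmetry. For products of a real space form and a line this is known from \cite{AR,AdCT}, but the pole gives a short argument.

We lift $x$ to $\widetilde M_0\times\R$, where the universal cover $\widetilde M_0$, of constant curvature $c'$, is realized as a quadric in a Euclidean or Lorentzian space. The previous formulas hold there with $J=0$ and with $c'$ in place of $c$. Thus $q=c'a^2/2$ and $\bar qS=q\bar S$.

The function $F$ has a nondegenerate extremum at $x_0$. On a punctured neighborhood take $e_1=\nabla F/|\nabla F|$. Then $a$, $q$ and $S$ are real, so $\sigma(e_1,e_2)=0$. Consequently $|\nabla F|$ is constant on the level curves of $F$, and so is $\nu$, because $\pa\nu$ is real. The gradient lines are therefore geodesics issuing from $x_0$. In geodesic polar coordinates, with metric $dr^2+\varphi^2d\theta^2$, both $F$ and $\nu$ depend only on $r$. Since $\Delta F=2\nu$, the same is true of $\varphi$.

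As $\sigma(\pa_r,\pa_\theta)=0$ and $\la f_r,f_\theta\ra=0$, we get $x_{r\theta}=(\varphi'/\varphi)x_\theta$ in the ambient flat space. Hence
$$
x=\alpha(r)+\varphi(r)(\cos\theta\,\epsilon_1+\sin\theta\,\epsilon_2),
$$
where $\epsilon_1,\epsilon_2$ is an orthonormal basis of the tangent plane at $x_0$. The curve $\alpha$ is orthogonal to this plane, because $\alpha(0)$ is and $\la x_r,x_\theta\ra=0$. So the Killing field that rotates this plane is tangent to $\Sigma$ near $x_0$, and then everywhere, by analyticity. We have proved

\begin{proposition}\label{rot}
A non-minimal pmc sphere in $N$ which is not pseudo-umbilical lies in $M_0\times\R$, where $M_0$ is a complex line or a real form of dimension $2$ or $3$. It is invariant under the rotations of $M_0$ about a point or about a geodesic, respectively as $\dim M_0$ is $2$ or $3$.
\end{proposition}

\section{Pseudo-umbilical $2$-spheres}

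Now let $q\equiv0$, with $k$ arbitrary. (For $k=1$, compare \cite{FR}.) Then $\pa H=-E$, and \eqref{ric} becomes $R(\bar E,E)H=0$. The product of \eqref{RH} with $JH$ gives $j|y|^2=p\bar\pi-\bar p\pi$. Since $\pa|y|^2=2\pi$ and $\pb p=-j$, we find
$$
\pb(|y|^2p)=p\bar\pi+\bar p\pi.
$$
So $\pb p$ is imaginary and $\pb(|y|^2p)$ is real. This means that the $1$-form $\eta=\la J\cdot,H\ra$ is coclosed and that $|y|^2\eta$ is closed, hence exact. Therefore $\int_\Sigma|y|^2|\eta|^2=0$. As $\eta$ vanishes wherever $y$ does, we get $p\equiv0$ and $j\equiv0$. What remains of \eqref{RH} and \eqref{q} is
$$
\pi\bar E_M=\bar\pi E_M,\qquad |y|^2\la E_M,E_M\ra=\pi^2.
$$

Suppose that $\pi\neq0$ on an open set. There $E_M=\pi V$ with $V$ real, $\la V,y\ra=-1$ and $|V||y|=1$. So $V$ is a multiple of $y$. Since $\pa y=-E_M$, the line spanned by $y$ is parallel and contains the image of $df$. By analyticity $f$ maps $\Sigma$ into a geodesic $\Gamma$. If $y\equiv0$, then $f$ is constant and the same conclusion holds. In both cases $x$ lifts to the universal cover $\R^{k+1}$ of $\Gamma\times\R^k$. There $x+H$ is constant, so $x$ is a minimal surface of a hypersphere.

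Otherwise $\pi\equiv0$, the functions $|y|\neq0$ and $|\nu|$ are constant, and $a\cdot a=0$. Moreover $0=\pb\pi=|\nu|^2-a\cdot\bar a$. Thus $f$ and $F$ induce the metrics $|y|^2ds^2$ and $|\nu|^2ds^2$. As $F+\nu$ is constant and $\Delta F=2\nu$, the map $F$ is constant or is a minimal immersion into a sphere of radius $|\nu|$.

To describe $f$, we view $M$ as the base of the Hopf fibration of $\{(w,w)=1/c\}\subset\C^{n+1}$, where the Hermitian form is definite if $c>0$ and Lorentzian if $c<0$. Since $j=0$ and $\Sigma$ is simply connected, $f$ has a horizontal lift $\hat f$. Let $\hat y$ be the horizontal lift of $y$. From $p=\pi=0$ we get $d\hat y=-d\hat f$, so $w_0=\hat f+\hat y$ is constant. Then
$$
\pa\pb\hat f=w_0-\Lambda\hat f,\qquad \Lambda=1+c|y|^2.
$$
The surface is closed, $\hat f$ is not constant and $w_0\neq0$, so $\Lambda>0$. We have $(\hat f,w_0)=1/c$ and $(w_0,w_0)=\Lambda/c$. Hence $u=\hat f-w_0/\Lambda$ takes its values in a round sphere of the positive definite space $w_0^\perp$, and $\pa\pb u=-\Lambda u$. So $u$ is minimal in that sphere. It also satisfies $\omega(u,du)=0$, where $\omega$ is the K\"ahler form of $w_0^\perp$.

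The last step is E.~Calabi's argument \cite{Ca}, in the form used for totally real minimal spheres (see \cite{BJRW}). Regard $w_0^\perp$ as a real vector space, complexify it, and put $u_m=\pa^mu$. By the commutation rule, $\pb u_m$ is a combination of $u_0,\dots,u_{m-1}$ when $m\geq1$.

We show that $\omega(u_m,u_{m'})=0$ by induction on $m+m'$. If $m,m'\geq1$, this quantity is a holomorphic differential on the sphere, so it vanishes. For $m\geq2$ we then use
$$
\omega(u_m,u_0)=\pa\,\omega(u_{m-1},u_0)-\omega(u_{m-1},u_1).
$$
Next, $\omega(u_m,\bar u_{m'})=0$ by induction on $m'$. For $m'=0$ or $m=0$ this is the previous identity or its conjugate, and for $m\geq1$ we have
$$
\omega(u_m,\bar u_{m'+1})=\pb\,\omega(u_m,\bar u_{m'})-\omega(\pb u_m,\bar u_{m'}).
$$
So $u$ and all its derivatives at a point lie in a real subspace $L\subset w_0^\perp$ on which $\omega=0$. By analyticity $u(\Sigma)\subset L$, and $\hat f(\Sigma)\subset\R w_0\oplus L$. This space projects onto a real form of $M$. The map $f$ is a minimal immersion into a geodesic sphere of that real form, centered at the projection of $w_0$ and of mean curvature $1/|y|$.

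\section{$2$-spheres in $M^n(\rho)\times\R^k$}

Proposition \ref{rot} and the previous section give the main result.

\begin{theorem}\label{main}
Let $x=(f,F):\mathbb S^2\to M^n(\rho)\times\R^k$, with $\rho\neq0$, $n\geq1$ and $k\geq0$, be an immersion with nonzero parallel mean curvature vector. Then one of the following holds:
\begin{enumerate}
\item $x$ lies in $\Gamma\times\R^k$, where $\Gamma$ is a geodesic, and lifts to a minimal surface of a round hypersphere of $\R^{k+1}$;

\item $f$ is a minimal immersion into a geodesic sphere, of mean curvature $h_1\neq0$, of a real form of $M^n(\rho)$, and $F$ is either constant or a minimal immersion into a round sphere of $\R^k$, of mean curvature $h_2$, with $h_1^2f^*\la\,,\ra=h_2^2F^*\la\,,\ra$;

\item $x$ is not pseudo-umbilical and is a rotational sphere in a totally geodesic $M_0\times\R$, where $M_0$ is a complex line or a real form of dimension $2$ or $3$.
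\end{enumerate}
\end{theorem}

\begin{remark}
Conversely, all the immersions in (1) and (2) are pseudo-umbilical and pmc. Indeed, in (2), let $h_1^2f^*\la\,,\ra=h^2ds^2$. Then $h$ is constant and $\nabla^NH=-h^2dx$; case (1) is similar. The spheres in (3) with $\dim M_0=3$ belong to the rotational class of \cite{AdCT}. We do not address here the problem, in ordinary differential equations, of deciding which of their profile curves close up.
\end{remark}

When $\dim M_0=2$, the spheres in (3) are completely known. A simply connected surface $M_0$ of curvature $c'$ is such that $M_0\times\R$ contains a sphere of constant mean curvature $h>0$ if and only if $4h^2+c'>0$. This sphere is unique up to congruence (see \cite{AR}), and we denote it by $S_h(c')$. For $n=2$ and $k=1$, cases (1) and (2) are excluded by dimension. So we obtain

\begin{corollary}
Up to congruence, the pmc spheres with $|H|=h>0$ in $M^2(\rho)\times\R$ are $S_h(\rho)$, over a complex line, and $S_h(\rho/4)$, over a real plane. There are exactly two of them if $4h^2+\rho>0$, exactly one if $4h^2+\rho\leq0<16h^2+\rho$, and none otherwise.
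\end{corollary}

For $k=0$ only case (2) can occur, and the K\"ahler angle hypothesis of \cite{F} is not needed:

\begin{corollary}
Every non-minimal pmc sphere in a non-flat complex space form is a minimal surface of a geodesic sphere of a real form.
\end{corollary}

Finally, $\mathbb H^n$ is a real form of $\C H^n$, and $\mathbb S^n$ covers a real form of $\C P^n$. Thus Theorem \ref{main} and Lemma \ref{re} extend the result of \cite{AdCT} on spheres to a Euclidean factor of any dimension:

\begin{corollary}
A non-minimal pmc sphere in $\mathbb S^n\times\R^k$ or $\mathbb H^n\times\R^k$ either is pseudo-umbilical, and given by \textup{(1)} or \textup{(2)}, or is rotational in a totally geodesic $\mathbb S^m\times\R$ or $\mathbb H^m\times\R$ with $m\leq3$.
\end{corollary}

\end{document}
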